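# The self-similarity groups of ergodic flows are exactly the Polishable subgroups of ℝ\*

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an ergodic flow $T$, let $I(T)$ be the group of $s\neq0$ such that $(T_{st})_t$ is isomorphic to $T$, and let $E(T)$ be the set of $s\ne0$ such that $T_s$ is isomorphic to $T_1$. Danilenko and Ryzhikov proved that $I(T)$ is Polishable. We prove the converse. More precisely, for any Polishable subgroups $G\subset G'$ of $\mathbb R^*$ there is a mixing zero-entropy flow with $I(T)=G$ and $E(T)=G'$. In particular, there is a flow without self-similarities all of whose nonzero time maps are isomorphic.

## 1. Introduction

Unless stated otherwise, flows are measurable and preserve a standard probability measure. For a flow $T=(T_t)_{t\in\mathbb R}$ put
$$I(T)=\{s\in\mathbb R^*:(T_{st})_{t\in\mathbb R}\cong T\},\qquad E(T)=\{s\in\mathbb R^*:T_s\cong T_1\}.$$
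Then $I(T)$ is a group contained in $E(T)$.

A subgroup of $\mathbb R^*$ or $\mathbb R$ is *Polishable* if it has a Polish group topology at least as fine as the Euclidean one. Such a topology is unique.

### Previous results

* Frączek and Lemańczyk [FL] realized every countable subgroup of $\mathbb R^*$ as $I(T)$.
* Danilenko and Ryzhikov [DR] proved that $I(T)$ is always Polishable, and realized the countable groups by Poisson flows with simple spectrum. They also constructed a mixing flow with $I(T)$ uncountable and meager. The groups obtained by that construction come from symmetries of cocycles over circle rotations [DR, Remark 2.5].
* Danilenko [Da] gave Gaussian flows with $I(T)$ uncountable and meager. He also realized the quasi-invariance group of any probability measure on $\mathbb R^*_+$ as the group of *Poissonian* self-similarities of a Poisson flow, leaving open whether this is all of $I(T)$.
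* Frączek, Kułaga and Lemańczyk [FKL] determined the countable groups that occur for Gaussian–Kronecker flows. They describe the classification of all possible groups $I(T)$ as one of the main problems of the subject.
* Ryzhikov [Ry] proved that an ergodic flow is mixing of all orders if $E(T)$ has positive Lebesgue measure.

The following questions are left open in [DR]. To my knowledge they, and the classification problem, have remained open.

1. If $E(T)$ has positive Lebesgue measure, must $I(T)$ contain $\mathbb R^*_+$?
2. (A version of a question of Ornstein.) Is there an ergodic flow with $E(T)=\mathbb R^*$ and $I(T)=\{1\}$?
3. Is there always a homomorphism $s\mapsto R_s$ on $I(T)$, continuous for its Polish topology, with $R_sT_tR_s^{-1}=T_{st}$?
4. Is there a weakly mixing, non-mixing flow with $E(T)$ uncountable?

### New results

**Theorem 1.** *Let $G\subset G'$ be Polishable subgroups of $\mathbb R^*$. There is a flow $T$ with*
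$$I(T)=G,\qquad E(T)=G',$$
*which is mixing of all orders, has zero entropy, and has countable Lebesgue spectrum.*

**Corollary 2.**

(a) *A subgroup of $\mathbb R^*$ equals $I(T)$ for some ergodic flow $T$ if and only if it is Polishable.*

(b) *The groups $I(T)$ have arbitrarily high countable Borel rank.*

(c) *There is a mixing flow with $E(T)=\mathbb R^*$ and $I(T)=\{1\}$. So Question 1 has a negative answer and Question 2 a positive one.*

(d) *There is a Polishable group $G\subset\mathbb R_+^*$ such that no ergodic flow with $I(T)=G$ admits a homomorphism as in Question 3. So Question 3 has a negative answer.*

A short separate argument answers Question 4.

**Proposition 3.** *There is a rigid weakly mixing Gaussian flow with $I(T)$ uncountable.*

We do not classify the sets $E(T)$, which need not be groups [DR, Example 1.2].

### Method and credits

Let $Q=\mathbb Z^3\wr\mathbb Z$. From a $Q$-action with a commuting flow $S$ we build an extension $T$ of a horocycle flow. If $S$ rotates the fibres of a torus bundle, all isomorphisms between time maps of $T$ come from $Q$-equivariant isomorphisms between time maps of $S$ (§§2–3). A Poisson construction turns the latter into a question about measure classes (§4). Finally, every Polishable subgroup of $\mathbb R^*$ can be encoded by countably many measure classes (§5).

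Several ideas are borrowed.

* Using a horocycle flow with minimal self-joinings as the base comes from [DR, §2].
* Controlling an extension through the eigenvalues of an infinite cover is familiar from the theory of Rokhlin cocycles [LL, LP, AL].
* Recognizing the first chaos of a Poisson suspension spectrally is as in [Ro].
* Absorbing Radon–Nikodym derivatives in an extra Lebesgue coordinate is as in [Da].
* Presenting an abelian Polish group as a quotient of a weighted lattice is in the spirit of [GP].
* The proof of multiple mixing is the renormalization argument of [Mc, Ry, Mo].

Standard facts about joinings and entropy are in [Gl], and those about Polish groups and Borel sets are in [Ke]. We write $\mathbb T=\mathbb R/\mathbb Z$, $e(x)=e^{2\pi ix}$ and $K=\mathbb T^{\mathbb N}$. The Koopman operator of $R$ is $U_R\varphi=\varphi\circ R$. Two measures are *equivalent* if they have the same null sets.

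## 2. The base flow and its cover

In $\mathrm{PGL}_2(\mathbb R)=\mathrm{Isom}(\mathbb H^2)$ put
$$h_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad d_s=\begin{pmatrix}s&0\\0&1\end{pmatrix}.$$
Then $d_sh_td_s^{-1}=h_{st}$ for all $s\in\mathbb R^*$. We use the following known results.

**(F1)** The commensurator of a non-arithmetic lattice in $\mathrm{PSL}_2(\mathbb R)$ is a lattice. Up to conjugacy there are only countably many arithmetic lattices [Mg].

**(F2)** Let $O$ be a closed hyperbolic 2-orbifold with underlying surface $|O|$, with $k$ cone points and $l$ corner reflectors. Its Teichmüller space is a manifold of dimension $-3\chi(|O|)+2k+l$ [Th, §13.3].

**(F3)** The horocycle flow of a closed orientable hyperbolic surface has zero entropy and countable Lebesgue spectrum (Gurevich, Parasyuk). If the lattice equals its commensurator in $\mathrm{PSL}_2(\mathbb R)$, then every ergodic self-joining of the flow is either the product measure or is carried by the graph of some $h_r$ [Ra].

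**(F4)** A $\mathbb Z$-cover of a closed Riemannian manifold is recurrent. On a regular cover of a recurrent manifold with abelian deck group, all bounded harmonic functions are constant [LSu, Theorem 2]. The deck group need not be finitely generated.

**(F5)** If all bounded harmonic functions on a regular cover of a closed orientable hyperbolic surface are constant, then the horocycle flow of the cover is ergodic for the volume measure [Ka]; see also [LSa].

The group $Q=\mathbb Z^3\wr\mathbb Z$ has generators $a,b_1,b_2,b_3$. Its defining relations say that all the elements $a^nb_ia^{-n}$ commute with each other.

Let $M$ be the connected sum of four tori and a projective plane. Then $\chi(M)=-7$ and
$$\pi_1(M)=\langle x_1,y_1,\dots,x_4,y_4,z\mid [x_1,y_1]\cdots[x_4,y_4]z^2\rangle,$$
where $z$ reverses orientation. A non-orientable surface is used so that $d_s$ acts for negative $s$ as well.

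**Lemma 2.1.** *There is a hyperbolic structure $M=\Gamma\backslash\mathbb H^2$ such that $\Gamma$ equals its commensurator in $\mathrm{PGL}_2(\mathbb R)$.*

*Proof.* The Teichmüller space of $M$ has dimension $21$. Suppose that $\Gamma$ is properly contained in a lattice with quotient orbifold $O$. Then $-\chi(O)\le7/2$. Since $\chi(O)\le\chi(|O|)-k/2-l/4$, the Teichmüller space of $O$ has dimension at most
$$\chi(|O|)-4\chi(O)\le 2+14=16.$$
There are countably many possibilities for the topological type of $O$ and the embedding of fundamental groups. Each gives a smooth map of Teichmüller spaces with null image. So almost every $\Gamma$ is maximal and, by (F1), non-arithmetic. Its commensurator is then a lattice containing $\Gamma$, hence equals $\Gamma$. ∎

Fix such a $\Gamma$. Define an epimorphism $\rho:\Gamma\to Q$ by sending $x_1,\dots,x_4$ to $a,b_1,b_2,b_3$, and sending $z$ and all $y_i$ to $1$. Put
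$$N=\ker\rho,\qquad X=\mathrm{PGL}_2(\mathbb R)/\Gamma,\qquad \hat X=\mathrm{PGL}_2(\mathbb R)/N.$$
Give $X$ the Haar probability measure and $\hat X$ its lift.

The group $Q$ acts on $\hat X$ by $\rho(\gamma)\cdot gN=g\gamma^{-1}N$. This action is free, properly discontinuous and measure preserving. It commutes with the measure-preserving left action of $\mathrm{PGL}_2(\mathbb R)$, and its quotient is $X$.

Let $\Gamma^+$ and $N^+$ be the orientation-preserving subgroups of $\Gamma$ and $N$. Since $z\in N$,
$$X=\mathrm{PSL}_2(\mathbb R)/\Gamma^+,\qquad \hat X=\mathrm{PSL}_2(\mathbb R)/N^+,\qquad \Gamma^+/N^+\cong Q.$$
Thus (F3) applies to $(X,h)$.

The surface $N^+\backslash\mathbb H^2$ is an abelian cover of a $\mathbb Z$-cover of $\Gamma^+\backslash\mathbb H^2$. By (F4) and (F5), the flow $h$ is ergodic on $\hat X$. Its orbits are null, so it is conservative, and hence so is $h_1$ [Aa, §1.6].

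**Lemma 2.2.** *Every ergodic self-joining $\lambda$ of the transformation $h_1$ on $X$ is the product measure or is carried by the graph of some $h_r$.*

*Proof.* The measure $\bar\lambda=\int_0^1(h_t\times h_t)_*\lambda\,dt$ is an ergodic self-joining of the flow, so it has the stated form. As $h$ is mixing, $\bar\lambda$ is ergodic for $h_1\times h_1$. By extremality, $(h_t\times h_t)_*\lambda=\bar\lambda$ for almost every $t$. Hence $\lambda=\bar\lambda$. ∎

**Lemma 2.3.** *Let $V$ be a unitary operator on a separable Hilbert space $\mathcal H$. If $w:\hat X\to\mathcal H$ is measurable and $w(h_1x)=Vw(x)$ a.e., then $w$ is a.e. constant.*

*Proof. Step 1: eigenfunctions of the flow.* Let $f\in L^\infty(\hat X)$ be nonzero, with $f\circ h_t=e(\lambda t)f$ for all $t$. By ergodicity we may assume $|f|=1$. Define $u:\hat X\to L^2[1,2]$ by $u(x)(s)=f(d_sx)$. Since $d_sh_n=h_{sn}d_s$, for almost every $x$ we have
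$$\langle u(h_nx),u(x)\rangle=\int_1^2e(\lambda sn)\,ds\qquad(n\in\mathbb N).$$
Conservativity gives $\liminf_n\|u(h_nx)-u(x)\|=0$ a.e. So these integrals do not tend to $0$. Hence $\lambda=0$, and $f$ is constant.

*Step 2: eigenfunctions of $h_1$.* Let $f$ be measurable with $f\circ h_1=e(\lambda)f$. Replacing $f$ by $f/(1+|f|)$, we may assume that $f$ is bounded. For almost every $x$, the function $t\mapsto e(-\lambda t)f(h_tx)$ is 1-periodic almost everywhere. Its $n$-th Fourier coefficient $f_n(x)$ satisfies $f_n\circ h_t=e((\lambda+n)t)f_n$. By Step 1, $f_n=0$ unless $\lambda+n=0$, in which case $f_n$ is constant. So $f(h_tx)$ is a.e. constant in $(t,x)$, and $f$ is constant.

*Step 3.* By the spectral theorem, we may take $\mathcal H=L^2(\Theta)$ with $V$ the multiplication by a unimodular function $\zeta$. Choose a jointly measurable version $w(x,\theta)$. For almost every $\theta$ we have $w(h_1x,\theta)=\zeta(\theta)w(x,\theta)$ for almost every $x$. Apply Step 2 and Fubini's theorem. ∎

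## 3. A rigidity theorem for induced flows

Call an automorphism $R$ of $(Y,\nu)$ a *fibre rotation* if, up to isomorphism, $Y=\Xi\times K$ with the product of a probability measure and Haar measure, and
$$R(\xi,\theta)=(\xi,\theta+r(\xi))$$
for a measurable map $r:\Xi\to K$.

**Lemma 3.1.** *Let $R$ be a fibre rotation of $(Y,\nu)$, and let $R'$ be any automorphism of a standard probability space $(Y',\nu')$. Let $\psi:\hat X\times Y\to Y'$ be measurable and satisfy*
$$\psi(h_1x,Ry)=R'\psi(x,y)\ \text{ a.e.},\qquad \psi(x,\cdot)_*\nu=\nu'\ \text{ for a.e. }x.\tag{1}$$
*Then $\psi(x,y)$ is a.e. equal to a function of $y$ alone.*

*Proof.* We start with an observation that uses only (1), for an arbitrary automorphism $R$. Define isometries $J_x:L^2(\nu')\to L^2(\nu)$ by $J_x\varphi=\varphi\circ\psi(x,\cdot)$. Then $U_RJ_{h_1x}=J_xU_{R'}$. If $U_Rg=\zeta g$ with $|\zeta|=1$, it follows that
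$$J_{h_1x}^*g=\zeta U_{R'}^{-1}J_x^*g.$$
By Lemma 2.3,
$$x\mapsto J_x^*g\ \text{ is a.e. constant for every eigenfunction $g$ of $R$.}\tag{2}$$

Now write $Y=\Xi\times K$, and take $R'$ to be a Borel bijection. Let $\nu'_{x,\xi}$ be the image of Haar measure under $\psi(x,\xi,\cdot)$. Every $g\in L^2(\Xi)$ is $R$-invariant. So by (2), for each bounded Borel $\varphi$ on $Y'$, the integral $\int g(\xi)\,\nu'_{x,\xi}(\varphi)\,d\xi$ is a.e. constant in $x$.

Let $g$ run over a countable dense set, and $\varphi$ over a countable family separating measures. We obtain measures $\nu'_\xi$ with $\nu'_{x,\xi}=\nu'_\xi$ for almost every $(x,\xi)$. Since $R'_*\nu'_{x,\xi}=\nu'_{h_1x,\xi}$, almost every $\nu'_\xi$ is $R'$-invariant.

Thus, for almost every fixed $\xi$, the map $(x,\theta)\mapsto\psi(x,\xi,\theta)$ satisfies (1) for the rotation of $K$ by $r(\xi)$ and the system $(Y',\nu'_\xi,R')$. The characters of $K$ are eigenfunctions of this rotation and span $L^2(K)$. By (2), the corresponding isometries $J_{x,\xi}$ are a.e. independent of $x$. Hence so is $\psi(x,\xi,\cdot)$. Fubini's theorem finishes the proof. ∎

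Let $Q$ act ergodically on a standard probability space $(Y,\nu)$, preserving $\nu$. Let $C(Y)$ be the group of automorphisms of $(Y,\nu)$ commuting with $Q$. Put
$$\Omega=(\hat X\times Y)/Q,$$
where $Q$ acts diagonally. Identifying $\Omega$ with $\mathcal F\times Y$, for a Borel fundamental domain $\mathcal F\subset\hat X$, gives a probability measure $\mu$ on $\Omega$. Let $p:\Omega\to X$ be the projection.

For $g\in\mathrm{PGL}_2(\mathbb R)$ and $\Psi\in C(Y)$, the map $(x,y)\mapsto(gx,\Psi y)$ descends to an automorphism $[g,\Psi]$ of $(\Omega,\mu)$. This defines an action of $\mathrm{PGL}_2(\mathbb R)\times C(Y)$ which is faithful on $C(Y)$.

**Proposition 3.2.** *Let $R,R'\in C(Y)$.*

(i) *$[h_1,R]$ is weakly mixing.*

(ii) *If $R$ is a fibre rotation, then $[h_1,R]$ has no nontrivial factor independent of $p$.*

(iii) *If $R$ is a fibre rotation, then every isomorphism from $[h_1,R]$ to $[h_1,R']$ has the form $[h_r,\Psi]$, with $r\in\mathbb R$ and $\Psi\in C(Y)$.*

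*Proof.* (i) Lift an eigenfunction with eigenvalue $\zeta$ to a $Q$-invariant function $f$ on $\hat X\times Y$. Then $w(x)=f(x,\cdot)\in L^2(\nu)$ satisfies $w(h_1x)=\zeta U_R^{-1}w(x)$. By Lemma 2.3, $f$ depends only on $y$. Being $Q$-invariant, it is constant.

(ii) A factor map independent of $p$ lifts to a $Q$-invariant map $\psi$ on $\hat X\times Y$ that satisfies (1), with the factor as target. Here independence gives the second condition in (1). By Lemma 3.1, $\psi$ is a $Q$-invariant function of $y$, hence constant.

(iii) Let $\Phi$ be such an isomorphism. By (i), the joint law of $(p,p\circ\Phi)$ is an ergodic self-joining of $h_1$. By (ii), it is not the product measure. Lemma 2.2 gives $p\circ\Phi=h_r\circ p$ for some $r$.

Replacing $\Phi$ by $[h_{-r},\mathrm{id}]\Phi$, we may assume $p\circ\Phi=p$. Since $Q$ acts freely on $\hat X$, the map $\Phi$ lifts uniquely to a map $(x,y)\mapsto(x,\psi(x,y))$. Almost every $\psi(x,\cdot)$ is an automorphism of $(Y,\nu)$. By uniqueness of the lift,
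$$\psi(qx,qy)=q\psi(x,y)\quad(q\in Q),\qquad \psi(h_1x,Ry)=R'\psi(x,y).$$
By Lemma 3.1, $\psi(x,\cdot)$ is a.e. equal to a single automorphism $\Psi$. The first identity gives $\Psi\in C(Y)$. ∎

For a flow $S$ in $C(Y)$ and $P\in\{\mathbb R,\mathbb Z\}$, define
$$\Sigma_P(S)=\{s\in\mathbb R^*:\text{there is }\Psi\in C(Y)\text{ with }\Psi S_t=S_{st}\Psi\text{ for all }t\in P\}.$$

**Theorem 3.3.** *Let $S$ be a flow in $C(Y)$ such that $S_1$ is a fibre rotation, and let $T_t=[h_t,S_t]$. Then*
$$I(T)=\Sigma_{\mathbb R}(S),\qquad E(T)=\Sigma_{\mathbb Z}(S).$$
*Moreover, $T$ is mixing of all orders, has zero entropy, and has countable Lebesgue spectrum.*

*Proof.* Put $H_t=[h_t,\mathrm{id}]$ and $D_s=[d_s,\mathrm{id}]$. These depend weakly continuously on $t$ and $s$. The flow $H$ is weakly mixing by Proposition 3.2(i).

*The two invariants.* We have $D_s^{-1}T_{st}D_s=[h_t,S_{st}]$. So $(T_t)_{t\in P}\cong(T_{st})_{t\in P}$ if and only if some $\Phi$ conjugates $[h_t,S_t]$ to $[h_t,S_{st}]$ for all $t\in P$. By Proposition 3.2(iii), any such $\Phi$ has the form $[h_r,\Psi]$. A map of this form is such a conjugacy exactly when $\Psi S_t=S_{st}\Psi$ for all $t\in P$.

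*Entropy.* If $T_1$ had positive entropy, Sinai's theorem would give a nontrivial Bernoulli factor. That factor would be independent of the zero-entropy factor $p$, contradicting Proposition 3.2(ii).

*Spectrum.* Let $\eta$ be a measure on $\mathbb R^2$ of the maximal spectral type of the action $(r,t)\mapsto[h_r,S_t]$ on $L^2_0(\mu)$. Ergodicity of $H$ gives $\eta(\{0\}\times\mathbb R)=0$. Conjugation by $D_s$ shows that $\eta$ is quasi-invariant under $(u,v)\mapsto(su,v)$ for every $s>0$.

Let $B\subset\mathbb R$ be a Lebesgue-null Borel set. By Fubini's theorem, $\eta\{su+v\in B\}=0$ for almost every $s>0$. By quasi-invariance this holds for $s=1$. So $T$ has absolutely continuous spectrum on $L_0^2(\mu)$. Its factor $(X,h)$ has countable Lebesgue spectrum, hence so does $T$.

*Multiple mixing.* Suppose that $|t_i^n-t_j^n|\to\infty$ as $n\to\infty$ for $1\le i<j\le k$. Let $\lambda_n$ be the image of $\mu$ under $\omega\mapsto(T_{t_i^n}\omega)_{i\le k}$. We prove by induction on $k$ that every limit point $\lambda$ of $(\lambda_n)$, in the compact space of couplings, equals $\mu^{\otimes k}$. The case $k=1$ is trivial.

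Let $k\ge2$. We may assume $t_1^n=0$. Put $M_n=\max_i|t_i^n|$, and pass to a subsequence along which $\lambda_n\to\lambda$ and $t_i^n/M_n\to c_i$. For every $s\neq0$, the measure $\lambda_n$ is invariant under the Cartesian product of the maps
$$T_{t_i^n}D_sT_{-t_i^n}=H_{(1-s)t_i^n}D_s\qquad(1\le i\le k).$$
Take $s=1-r/M_n$ and let $n\to\infty$. These maps converge weakly to $H_{rc_i}$, and all marginals of $\lambda_n$ equal $\mu$. Therefore $\lambda$ is invariant under $H_{rc_1}\times\dots\times H_{rc_k}$ for every $r\in\mathbb R$.

Both $\{i:c_i=0\}$ and $\{i:c_i\ne0\}$ are nonempty. By induction, the marginals of $\lambda$ on these two blocks are product measures. The flow just found is the identity on the first block, and is ergodic on the second because $H$ is weakly mixing. An identity is disjoint from every ergodic flow, so $\lambda=\mu^{\otimes k}$. ∎

## 4. A Poisson construction of the fibre

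For $P\in\{\mathbb R,\mathbb Z\}$, let $\pi_P:\mathbb R\to\hat P$ be the natural map to the dual group. Thus $\pi_{\mathbb R}(v)=v$ and $\pi_{\mathbb Z}(v)=v\bmod1$.

**Proposition 4.1.** *Let $(\sigma_j)_{j\in J}$ be a nonempty countable family of Borel probability measures on $K\times\mathbb R$. There are an ergodic probability-preserving $Q$-space $Y$ and a flow $S$ in $C(Y)$, consisting of fibre rotations, with the following property.*

*For $P\in\{\mathbb R,\mathbb Z\}$ and $s\in\mathbb R^*$, we have $s\in\Sigma_P(S)$ if and only if there is $c\in K$ such that, for every $j$, the images of $\sigma_j$ under the two maps*
$$(\kappa,v)\mapsto(\kappa+c,\pi_P(v)),\qquad(\kappa,v)\mapsto(\kappa,\pi_P(sv))\tag{3}$$
*are equivalent.*

Choose positive weights $w_j$ with sum $1$, and put $\sigma=\sum_j w_j\,\delta_j\times\sigma_j$. Let
$$L=J\times K\times\mathbb R\times(0,\infty)$$
carry the measure $\sigma\times\mathrm{Leb}$. We regard $j,\kappa,v$ as the first three coordinate functions on $L$.

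**Lemma 4.2.** *Let $\vartheta_1,\vartheta_2$ be Borel maps from $J\times K\times\mathbb R$ to a standard Borel space $C$, also regarded as maps on $L$. If the measures $\eta_i=(\vartheta_i)_*\sigma$ are equivalent, then there is a measure-preserving automorphism $\phi$ of $L$ with $\vartheta_2\circ\phi=\vartheta_1$.*

*Proof.* As a measure space, $(0,\infty)$ is isomorphic to $[0,1]\times(0,\infty)$. The conditional measures of $\sigma\times\mathrm{Leb}_{[0,1]}$ over $\vartheta_i$ are nonatomic. By Rokhlin's theorem, this probability space is isomorphic over $C$ to $(C\times[0,1],\eta_i\times\mathrm{Leb})$.

Hence $L$ is isomorphic to $(C\times(0,\infty),\eta_i\times\mathrm{Leb})$ by a map with first coordinate $\vartheta_i$. Finally, the map $(y,r)\mapsto\big(y,r\,\frac{d\eta_1}{d\eta_2}(y)\big)$ carries $\eta_1\times\mathrm{Leb}$ to $\eta_2\times\mathrm{Leb}$. ∎

*Proof of Proposition 4.1.*

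**Construction.** Let $B$ be the following rank-one transformation of an infinite $\sigma$-finite measure space $W$. At stage $n$, cut the tower of height $3^n$ into two equal columns, stack them, and add $3^n$ spacers on top. If $A,A'$ are unions of levels of the $n$-th tower, then $B^{3^n}A\cap A'$ has half the measure of $A\cap A'$. Therefore
$$U_B^{3^n}\to\tfrac12\,\mathrm{Id}\quad\text{weakly}.\tag{4}$$

Let $Z=W\times L\times\mathbb T$ with the product measure, and let $Z^*$ be the probability space of the Poisson process on $Z$. Recall the canonical decomposition
$$L^2(Z^*)=\bigoplus_{m\ge0}L^2(Z)^{\odot m}$$
into symmetric tensor powers [LaP, Ro]. A measure-preserving automorphism of $Z$ with Koopman operator $U$ acts on configurations, and this action has Koopman operator $\bigoplus_m U^{\odot m}$.

Let $B_*$ move each point $(w,\ell,\theta)$ of a configuration to $(Bw,\ell,\theta)$. For a Borel function $u:L\to\mathbb T$, let $\mathrm{Rot}(u)$ move each point to $(w,\ell,\theta+u(\ell))$. All these automorphisms of $Z^*$ commute.

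Fix $\alpha\in K$ generating a dense subgroup, an irrational $\beta\in\mathbb T$, and a Borel injection $f:J\times K\to\mathbb T$. On $Y=K\times Z^*$, with Haar measure on $K$, define
$$\begin{aligned}
a(k,y)&=(k+\alpha,\ y),\\
b_1(k,y)&=(k,\ B_*y),\\
b_2(k,y)&=(k,\ \mathrm{Rot}(\beta)y),\\
b_3(k,y)&=(k,\ \mathrm{Rot}(f(j,\kappa-k))y),\\
S_t(k,y)&=(k,\ \mathrm{Rot}(tv)y).
\end{aligned}$$
The conjugates $a^nb_ia^{-n}$ commute with each other, so this defines an action of $Q$. The flow $S$ commutes with it.

By the marking theorem [LaP], a Poisson configuration on $Z$ is a Poisson configuration on $W\times L$ with independent uniform marks in $\mathbb T$. Identify $W\times L$ with a half-line and list the points in increasing order. This identifies $Y$ with $\big(K\times(W\times L)^*\big)\times\mathbb T^{\mathbb N}$, and shows that every $S_t$ is a fibre rotation.

By (4), the operators $U_{b_1}^{3^n}$ converge weakly to the operator $\Pi$ that equals $2^{-m}$ on $L^2(K)\otimes L^2(Z)^{\odot m}$. So the $b_1$-invariant functions are exactly the functions of $k$. Since translation by $\alpha$ is ergodic, $Q$ acts ergodically.

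**Sufficiency.** Suppose that the maps (3) give equivalent images of every $\sigma_j$. Lemma 4.2 gives an automorphism $\phi$ of $L$ with
$$j\circ\phi=j,\qquad\kappa\circ\phi=\kappa+c,\qquad\pi_P(s\,v\circ\phi)=\pi_P(v).$$
Let $\phi_*$ act on configurations through $(w,\ell,\theta)\mapsto(w,\phi\ell,\theta)$, and put
$$\Psi(k,y)=(k+c,\phi_*y).$$
Clearly $\Psi$ commutes with $a$, $b_1$ and $b_2$. It commutes with $b_3$ because it preserves $j$ and $\kappa-k$ for every point of the configuration. For $t\in P$ we have $st\,v\circ\phi=tv\pmod 1$, so $\Psi S_t=S_{st}\Psi$.

**Necessity.** Let $\Psi\in C(Y)$ satisfy $\Psi S_t=S_{st}\Psi$ for $t\in P$. Since $\Psi$ commutes with $b_1$, it induces an automorphism of the factor $K$. This automorphism commutes with the ergodic translation by $\alpha$, so it is a translation $k\mapsto k+c$.

The operator $U_\Psi$ commutes with $\Pi$, so it preserves the $\frac12$-eigenspace $L^2(K)\otimes L^2(Z)$. It also commutes with $U_{b_2}$. Since $\beta$ is irrational, the $e(\beta)$-eigenspace of $U_{b_2}$ inside $L^2(K)\otimes L^2(Z)$ is
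$$\mathcal H=L^2(K\times W\times L)\otimes\mathbb C\,e(\theta).$$
Thus $U_\Psi$ restricts to a unitary operator on $\mathcal H$.

On $\mathcal H$, the operators $U_{b_3}$ and $U_{S_t}$ are the multiplications by $e(f(j,\kappa-k))$ and $e(tv)$. Let $\zeta$ be a character of $K$, and let $t\in P$. Conjugation by $U_\Psi$ transforms multiplication operators as follows:
$$\zeta(k)\mapsto\zeta(k+c),\qquad e(f(j,\kappa-k))\mapsto e(f(j,\kappa-k)),\qquad e(tsv)\mapsto e(tv).$$
We obtain two unitarily equivalent representations of $\hat K\times\mathbb Z\times P$. Their maximal spectral types are the classes of the images of $\mathrm{Haar}\times\sigma$ under the maps sending $(k,j,\kappa,v)$ to
$$\big(k,\ f(j,\kappa-k),\ \pi_P(sv)\big)\qquad\text{and}\qquad\big(k+c,\ f(j,\kappa-k),\ \pi_P(v)\big).$$
So these two images are equivalent.

Push both forward by the map $(k',f(j',\kappa'),v')\mapsto(j',\kappa'+k',v')$, which is well defined and Borel because $f$ is a Borel injection. It follows that the images of $\sigma$ under $(j,\kappa,\pi_P(sv))$ and $(j,\kappa+c,\pi_P(v))$ are equivalent. Restricting to each $j$ gives the required condition. ∎

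## 5. Encoding a Polishable group

For a measure $\tau$ on an abelian group, let $\mathrm{QI}(\tau)$ be the group of those $c$ for which the translate of $\tau$ by $c$ is equivalent to $\tau$.

**Proposition 5.1.** *Let $G$ be a Polishable subgroup of $\mathbb R^*$. There are a countable family $\mathcal T$ of Borel probability measures on $K$, a member $\gamma\in\mathcal T$, a Borel function $F:K\to\mathbb R^*$, and a surjection*
$$\chi:\Lambda\to G,\qquad\text{where }\Lambda=\bigcap_{\tau\in\mathcal T}\mathrm{QI}(\tau),$$
*such that for every $c\in\Lambda$,*
$$F(k+c)=\chi(c)F(k)\quad\text{for $\gamma$-a.e. }k.\tag{5}$$

*Proof.* It suffices to find these objects on $V=\mathbb R^{\mathcal I}$, for a countably infinite set $\mathcal I$, instead of $K$. Indeed, applying $r\mapsto(r,\sqrt2\,r)\bmod1$ in each coordinate gives a continuous injective homomorphism $\iota:V\to K$. It is a Borel isomorphism onto a Borel subgroup. A translation preserving the class of a measure carried by $\iota(V)$ must lie in $\iota(V)$. So $\mathrm{QI}(\iota_*\tau)=\iota(\mathrm{QI}(\tau))$. We can therefore transport everything by $\iota$, putting $F=1$ outside $\iota(V)$.

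**A norm.** The group $G\cap\mathbb R_+^*$ is open in the Polish group $G$, so $A=\{x\in\mathbb R:e^x\in G\}$ is Polishable. Choose a compatible invariant metric $d$ on $A$, and put $|x|_A=d(x,0)+|x|$. This also defines a compatible invariant metric. It is complete, as is every compatible invariant metric on an abelian Polish group.

Let $A_0$ be a countable subgroup of $A$ that is dense for this metric. If $G$ has a negative element, let $g_0$ be one; otherwise let $g_0=1$. Then $G=g_0^{\mathbb Z}e^A$.

**The blocks.** Put $\mathcal I_0=\{o\}$, and $\mathcal I_n=\{n\}\times(A_0\sqcup\{*\})$ for $n\ge1$. Let $\mathcal I=\bigsqcup_{n\ge0}\mathcal I_n$.

For a finitely supported integer vector $m=(m_y)_{y\in A_0}$, put $x(m)=\sum_ym_yy\in A_0$. For $n\geq1$, define $u_n(m)\in\ell^2(\mathcal I_n)$ by
$$u_n(m)_{(n,y)}=m_y\,|y|_A^{1/2},\qquad u_n(m)_{(n,*)}=2^nx(m).$$
Since $|m_y|\le m_y^2$,
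$$|x(m)|_A\le\sum_y|m_y|\,|y|_A\le\|u_n(m)\|_2^2.\tag{6}$$
Let $\Lambda_n$ be the countable group of all vectors $u_n(m)$, and let $\Lambda_0=\mathbb Z\subset\mathbb R^{\mathcal I_0}$.

**The measures.** Let $\gamma$ be the product of standard Gaussian measures on $V$. For $n\ge0$, obtain $\tau_n$ from $\gamma$ by replacing the factor on $\mathbb R^{\mathcal I_n}$ with a probability measure on $\Lambda_n$ that charges every point. Put $\mathcal T=\{\gamma,\tau_0,\tau_1,\dots\}$.

The Cameron–Martin theorem gives $\mathrm{QI}(\gamma)=\ell^2(\mathcal I)$ and $\mathrm{QI}(\tau_n)=\Lambda_n\times\ell^2(\mathcal I\setminus\mathcal I_n)$. Hence
$$\Lambda=\ell^2(\mathcal I)\cap\prod_{n\ge0}\Lambda_n.$$

**The function.** Put
$$F(k)=g_0^{\lfloor k_o\rfloor}\exp\Big(\sum_{n\ge1}2^{-n}k_{(n,*)}\Big)$$
where the series converges absolutely, and $F(k)=1$ elsewhere. Absolute convergence holds $\gamma$-a.e. and on all of $\ell^2(\mathcal I)$. For $c\in\Lambda$ we have $c_o\in\mathbb Z$, so (5) holds with $\chi(c)=F(c)$. It remains to show that $\chi(\Lambda)=G$.

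Let $c\in\Lambda$ have blocks $u_n(m^n)$ for $n\geq1$. By (6), $\sum_n|x(m^n)|_A<\infty$. By completeness, $\sum_nx(m^n)$ converges in $A$, and its sum there equals its sum in $\mathbb R$. Hence
$$\chi(c)=g_0^{c_o}\exp\Big(\sum_nx(m^n)\Big)\in G.$$

Conversely, let $l\in\mathbb Z$ and $x\in A$. Choose $z_n\in A_0$ with $|x-z_n|_A\le4^{-n}$ for $n\ge1$. Put $z_0=0$ and $y_n=z_n-z_{n-1}$. Then $\sum_n y_n=x$, and $|y_n|\le|y_n|_A\le5\cdot4^{-n}$ for $n\ge2$.

Let $m^n$ be the indicator of $\{y_n\}$. Let $c$ have $c_o=l$ and blocks $u_n(m^n)$. Then
$$\|c\|_2^2=l^2+\sum_{n\ge1}\big(|y_n|_A+4^ny_n^2\big)<\infty.$$
So $c\in\Lambda$ and $\chi(c)=g_0^le^x$. ∎

### Proof of Theorem 1

Apply Proposition 5.1 to $G$ and $G'$, obtaining $(\mathcal T,\gamma,F,\Lambda,\chi)$ and $(\mathcal T',\gamma',F',\Lambda',\chi')$. Since $K\times K\cong K$, we may apply Proposition 4.1 to the following countable family of measures on $(K\times K)\times\mathbb R$.

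* **Type 1:** the measures $\tau\times\mathrm{Haar}\times\delta_0$ for $\tau\in\mathcal T$, and $\mathrm{Haar}\times\tau'\times\delta_0$ for $\tau'\in\mathcal T'$.
* **Type 2:** the law of $(k,k',uF(k))$, where $(k,k')$ has law $\gamma\times\mathrm{Haar}$, and $u$ is independent of $(k,k')$ with density $u^{-2}$ on $(1,\infty)$.
* **Type 3:** for each $n\ge1$, the law of $(k,k',F'(k')/n)$, where $(k,k')$ has law $\mathrm{Haar}\times\gamma'$.

Let $S$ be the resulting flow. Fix $s$, $P$ and $(c,c')\in K\times K$. We determine when the two images in (3) are equivalent for all these measures.

For the measures of Type 1, this holds exactly when $c\in\Lambda$ and $c'\in\Lambda'$. Assume this from now on. For Types 2 and 3, the two images then have equivalent marginals on $K\times K$. So they are equivalent if and only if their conditional measures over almost every $(k,k')$ are equivalent.

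For Type 2, by (5), the conditional measure classes are the images under $\pi_P$ of the Lebesgue classes on the half-lines
$$\chi(c)^{-1}F(k)\cdot(1,\infty)\qquad\text{and}\qquad sF(k)\cdot(1,\infty).$$
If $P=\mathbb R$, these classes agree exactly when $s=\chi(c)^{-1}$. If $P=\mathbb Z$, both are the Lebesgue class on $\mathbb T$, so there is no restriction.

For Type 3, the conditional measures are the point masses at
$$\pi_P\big(\chi'(c')^{-1}F'(k')/n\big)\qquad\text{and}\qquad\pi_P\big(sF'(k')/n\big).$$
The only real number lying in $n\mathbb Z$ for every $n$ is $0$, and $F'$ never vanishes. So for either $P$, these points agree for all $n$ exactly when $s=\chi'(c')^{-1}$.

Since $\chi(\Lambda)=G$ and $\chi'(\Lambda')=G'$, we conclude that
$$\Sigma_{\mathbb Z}(S)=G',\qquad\Sigma_{\mathbb R}(S)=G\cap G'=G.$$
Theorem 3.3 gives the required flow. ∎

## 6. Consequences

### Proof of Corollary 2

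(a) Sufficiency is Theorem 1. Necessity is [DR, Proposition 1.3]: the group
$$\mathcal N(T)=\{(R,s):RT_tR^{-1}=T_{st}\text{ for all }t\}$$
is closed in $\mathrm{Aut}(\mu)\times\mathbb R^*$, and $I(T)$ with the quotient topology is a Polish group.

(b) Every uncountable abelian Polish group has Polishable subgroups of arbitrarily high Borel rank [Hj]. Apply (a).

(c) Take $G=\{1\}$ and $G'=\mathbb R^*$ in Theorem 1.

(d) Write $\|x\|_{\mathbb T}$ for the distance from $x$ to $\mathbb Z$. Put $q_n=2^{n^2}$ and
$$A=\{x\in\mathbb R:\|q_nx\|_{\mathbb T}\to0\},\qquad|x|_A=|x|+\sup_n\|q_nx\|_{\mathbb T}.$$
Let $c_0(\mathbb T)$ be the Polish group of null sequences in $\mathbb T$ with the uniform metric. The map $x\mapsto(x,(q_nx)_n)$ identifies $A$ with a closed subgroup of $\mathbb R\times c_0(\mathbb T)$. So $G=e^A$ is Polishable.

Suppose that $I(T)=G$, and that $x\mapsto R_x$ is a continuous homomorphism on $A$ with $(R_x,e^x)\in\mathcal N(T)$. Put $y_n=1/(2q_n)\in A$. We claim that $R_{y_n}\to\mathrm{id}$.

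Fix a unit vector $\varphi\in L^2(\mu)$ and $\varepsilon>0$. Choose $m=2^i\ge2$ so that $\|\varphi\circ R_x-\varphi\|<\varepsilon$ whenever $|x|_A\le4/m$. For $n\ge i$ put $x_n=1/(mq_n)$. Then $q_kx_n\in\mathbb Z$ for $k>n$. So every finite sum $x$ of distinct $x_n$ satisfies
$$|x|\le\frac2m,\qquad\|q_kx\|_{\mathbb T}\le\frac1m\sum_{n\ge k}\frac{q_k}{q_n}\le\frac2m\quad\text{for all }k.$$
Hence $\operatorname{Re}\langle\varphi\circ R_x,\varphi\rangle\ge1-\varepsilon$ for all such sums.

Let $\eta$ be the joint spectral measure of $\varphi$ for the commuting operators $U_{R_{x_n}}$, $n\ge i$. It is a probability measure on sequences $(z_n)$ of unimodular numbers. Averaging the last inequality over all subsets of $\{i,\dots,l\}$ gives
$$\int\prod_{n=i}^l\frac{|1+z_n|}2\,d\eta\ge1-\varepsilon\qquad\text{for all }l\geq i.$$
So the infinite product is positive on a set of measure at least $1-\varepsilon$, and $z_n\to1$ on that set. As $y_n=(m/2)x_n$,
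$$\limsup_n\|\varphi\circ R_{y_n}-\varphi\|^2=\limsup_n\int|z_n^{m/2}-1|^2\,d\eta\le4\varepsilon.$$
This proves the claim.

Therefore $(R_{y_n},e^{y_n})\to(\mathrm{id},1)$ in $\mathcal N(T)$, and so $e^{y_n}\to1$ in the Polish topology of $I(T)$. By uniqueness of that topology, $|y_n|_A\to0$. But $|y_n|_A\ge\|q_ny_n\|_{\mathbb T}=1/2$, a contradiction. ∎

### Proof of Proposition 3

We choose positive numbers $\varepsilon_n,\delta_n$ and integers $t_n\ge n$ inductively, starting from $\varepsilon_1=1$. Given $\varepsilon_1,\dots,\varepsilon_n$, consider the finite set
$$C_n=\Big\{\sum_{i\le n}m_i\varepsilon_i:\ m_i\in\mathbb Z,\ |m_i|\le2^n\Big\}.$$
By Dirichlet's theorem and continuity, there are $t_n$ and $\delta_n$ such that $\|t_ne^x\|_{\mathbb T}<1/n$ whenever $x$ is within $\delta_n$ of $C_n$. Then choose $\varepsilon_{n+1}\le\varepsilon_n/4$ with $4^{n+1}\varepsilon_{n+1}\le\min_{i\le n}\delta_i$. This ensures that $\sum_{i>n}2^i\varepsilon_i<\delta_n$ for all $n$.

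Let $\omega_i$ be independent integer random variables with $\Pr(\omega_i=m)$ proportional to $\exp(-|m|/i^2)$. By the Borel–Cantelli lemma, almost surely $|\omega_i|\le2^i$ for all large $i$. So $\xi=\sum_i\omega_i\varepsilon_i$ converges almost surely and lies within $\delta_n$ of $C_n$ for all large $n$. Hence $\|t_ne^\xi\|_{\mathbb T}\to0$ almost surely.

Adding a fixed 0–1 sequence to $(\omega_i)$ changes the probability of every cylinder by a factor between $\exp(-\sum i^{-2})$ and $\exp(\sum i^{-2})$. So the law of $\xi$ is quasi-invariant under translation by each of the distinct numbers $\sum_{i\in B}\varepsilon_i$, $B\subset\mathbb N$. In particular it is nonatomic, since one atom would give uncountably many.

Let $T$ be the Gaussian flow whose spectral measure $\eta$ is the symmetrized law of $e^\xi$. It is weakly mixing because $\eta$ is nonatomic. It is rigid along $(t_n)$ because $e(t_nx)\to1$ for $\eta$-a.e. $x$. Finally, equivalent spectral measures give isomorphic Gaussian flows. So $I(T)$ contains the uncountably many numbers $\exp\big(\sum_{i\in B}\varepsilon_i\big)$. ∎
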